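\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setenumerate{label=(\arabic*),font=\normalfont}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cO{\mathcal O}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cY{\mathcal Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
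\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\trans}[1]{{}^t\!{#1}}
\numberwithin{equation}{section}

\title{Fano schemes over the integers: density and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\ge3$, we classify the smooth codimension three linear sections of $\Gr(2,2m+1)$ over an arbitrary base by ternary symmetric multilinear forms. These are Fano varieties of Picard rank one with $2m^2-m-9$ moduli, and we prove that the members which are smooth over $\Z$ are Zariski dense in moduli. We then embed the stack of subschemes of projective space of codimension at least two fully faithfully in the stack of Fano schemes of Picard rank two. Thus every embedded projective variety of this kind over a number field is determined, with its automorphisms, by a Fano variety with everywhere good reduction.
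\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano scheme} over a scheme $B$ is a smooth proper $B$-scheme whose geometric fibers are connected and have ample anti-canonical divisor. Smooth projective schemes over $\Z$ have long been expected to be scarce (see \cite{Maz86} and \cite[Subsection 1.2]{IKTT26}), and Fano schemes are a natural class on which to test this expectation. The following results are known.
\begin{enumerate}
\item \textbf{(Obstructions)} The generic fiber of a smooth proper $\Z$-scheme has $h^{i,j}=0$ whenever $i\ne j$ and $i+j\le3$ \cite{Abr89,Fon93}.
\item \textbf{(Finiteness)} The Shafarevich conjecture, that is, the finiteness of the members of a family with good reduction outside a fixed finite set of places, holds for several families of Fano threefolds \cite{JL18,IKTT24}. Ito--Kanemitsu--Takamatsu--Tanaka \cite{IKTT25} classified quintic del Pezzo threefolds over any base by ternary symmetric bilinear forms, and found exactly two over $\Z$.
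\item \textbf{(Counterexamples)} The conjecture does not hold for all Fano varieties \cite{JL18}. In Picard rank one, it fails for Mukai sixfolds of genus $7$, by a potential density argument \cite{IKTT24}. It also fails over $\Z[1/10]$ for the twists of one Fano threefold of genus $12$ \cite{IKTT26}.
\end{enumerate}

We show that in higher dimension these counterexamples are far from exceptional, and that there is no need to enlarge the ring $\Z$. We prove three results.
\begin{enumerate}
\item \textbf{(Classification)} The classification of \cite{IKTT25} is the first case of an infinite series of classification theorems for Fano schemes of Picard rank one.
\item \textbf{(Density)} In every later case of the series, the Fano schemes over $\Z$ are Zariski dense in moduli. The number of moduli is unbounded.
\item \textbf{(Universality)} In Picard rank two, classifying the Fano varieties over $\Q$ with everywhere good reduction is at least as hard as classifying all embedded projective varieties over $\Q$ of codimension at least two.
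\end{enumerate}

\subsection{Classification of $Y_m$-schemes over arbitrary schemes}

\begin{defn}\label{defn:main}
Let $m\ge2$.
\begin{enumerate}
\item A \emph{$Y_m$-scheme} over $B$ is a smooth proper $B$-scheme whose geometric fibers are isomorphic to smooth codimension three linear sections of $\Gr(2,2m+1)$. We write $\cY_m$ for the stack of $Y_m$-schemes.
\item Let $R$ be a ring and $S=R[x,y,z]$. A \emph{ternary symmetric $(2m-2)$-linear form} over $R$ is a linear map $\varphi\colon S_{2m-2}\to R$. Its \emph{catalecticant} is
\[
\Cat(\varphi)\coloneqq\det\big(\varphi(\mu\mu')\big)_{\mu,\mu'},
\]
where $\mu$ and $\mu'$ run over the monomials of degree $m-1$.
\item We write $\cC_m$ for the complement of $\{\Cat=0\}$ in the projective space over $\Z$ of such forms.
\end{enumerate}
\end{defn}

The fibers of a $Y_m$-scheme are Fano varieties of Picard rank one, dimension $4m-5$ and index $2m-2$. For $m=2$ they are the quintic del Pezzo threefolds, and $\cC_2$ is the space of non-degenerate symmetric bilinear forms.

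\begin{thm}[see Propositions \ref{prop:Ynet} and \ref{prop:netform}]\label{thm:class}
For $m\ge3$, the stack $\cY_m$ is open in the stack of Fano schemes, and there is an isomorphism of stacks over $\Z$
\[
\cY_m\simeq[\cC_m/\PGL_3].
\]
In particular, $\cY_m$ is smooth over $\Z$ of relative dimension $2m^2-m-9$.
\end{thm}

\subsection{Density of $Y_m$-schemes over $\Z$}

\begin{thm}[see Section \ref{section:density}]\label{thm:density}
Let $m\ge3$.
\begin{enumerate}
\item Every non-empty open substack of $\cY_{m,\C}$ contains the complex fiber of a $Y_m$-scheme over $\Z$.
\item There are an integer $N\ge1$ and infinitely many $Y_m$-schemes over $\Z$, pairwise non-isomorphic over $\C$, all of whose fibers over $\Spec\Z[1/N]$ have finite automorphism group schemes.
\end{enumerate}
\end{thm}

By (1), the Shafarevich conjecture for this family fails over every number field and for every set of bad places, and it cannot be repaired by discarding a proper closed subset of the moduli. In \cite{IKTT26}, finiteness was restored for the threefolds of genus $12$ mentioned above by forbidding the automorphism group to jump under reduction. By (2), no such remedy works for all Fano varieties of Picard rank one.

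Note that $\cY_{m,\Q}$ is birational to the moduli stack of plane curves of degree $2m-2$. The smooth curves satisfy the Shafarevich conjecture \cite{Fal83}, and none of them has good reduction everywhere.

\subsection{Universality in Picard rank two}

Let $\cH$ be the Hilbert scheme of closed subschemes of $\P^r_\Z$ with a fixed Hilbert polynomial of degree at most $r-2$. No smoothness or reducedness is required of these subschemes.

\begin{thm}[=Theorem \ref{thm:faithful}]\label{thm:univ}
There is a fully faithful morphism $Z\mapsto X_Z$ from $[\cH/\PGL_{r+1}]$ to the stack of Fano schemes. The fibers of the $X_Z$ have Picard rank two, and they are complete intersections of one fixed type in a product of two projective spaces.
\end{thm}

\begin{cor}[see Section \ref{section:arithmetic}]\label{cor:univ}
Let $K$ be a number field, and $Z,Z'\in\cH(K)$. Then $X_Z$ extends to a Fano scheme over $\cO_K$. The $K$-isomorphisms $X_Z\simeq X_{Z'}$ correspond bijectively to the elements of $\PGL_{r+1}(K)$ carrying $Z$ to $Z'$.
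\end{cor}

For example, one deformation family contains a Fano scheme over $\Z$ for each curve of genus $g\ge2$ over $\Q$, and distinct curves give distinct generic fibers. There is also a Fano variety with automorphism group $\PGL_2$ all of whose infinitely many twists have everywhere good reduction (Corollary \ref{cor:examples}).

\subsection{Remarks on the proofs}

As in \cite{IKTT25}, we pass from varieties to forms through nets of alternating forms. Over a field, the relation between nets and ternary forms comes from the Buchsbaum--Eisenbud theorem \cite{BE77}. It is familiar from the study of sums of powers \cite{Muk92,RS00}, and El Khoury--Kustin \cite{EK14} constructed the relevant resolutions over $\Z$. Automorphisms of complex linear sections of Grassmannians were studied in \cite{PV99}. What we must add for Theorem \ref{thm:class} is the recovery of the tautological bundle from the abstract scheme, over any base.

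For Theorem \ref{thm:density}, we find non-linear actions of $\G_a$ over $\Z$ which preserve the catalecticant and whose vector fields span the tangent spaces of its non-zero level sets. This is an integral instance of flexibility in the sense of \cite{AFKKZ13}.

Theorem \ref{thm:univ} uses the idea of \'Alvarez-C\'onsul--King \cite{ACK07} that a regular sheaf is determined by one multiplication map between its spaces of sections. For an ideal sheaf this map has no zero divisors. It therefore defines a Steiner bundle in the sense of \cite{DK93}, however singular the subscheme is.

\begin{rem}
Our results have two limitations. We do not know whether Theorem \ref{thm:univ} has an analogue in Picard rank one. Also, all our varieties are geometrically rational, so we obtain nothing on the existence of non-rational varieties over $\Z$ (see \cite{BMP26} for surfaces).
\end{rem}

\subsection{Organization of the paper}

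Section \ref{section:prelim} treats linear sections over an algebraically closed field. Sections \ref{section:class}, \ref{section:density} and \ref{section:univ} prove Theorems \ref{thm:class}, \ref{thm:density} and \ref{thm:univ}, respectively. Section \ref{section:arithmetic} gives the arithmetic consequences of Theorem \ref{thm:univ}. The last two sections are independent of the others.

\subsection*{Notations and Convention}
\begin{itemize}
\item $\P(E)$ parametrizes the rank one locally free quotients of $E$.
\item $\Gr(2,U)$ parametrizes the rank two subbundles of $U$. Its tautological subbundle is $W$, and $\cO(1)=\det W^\vee$.
\item We put $n=2m+1$.
\item Stacks are taken in the fppf topology. We use cohomology and base change over arbitrary bases.
\end{itemize}

\section{Preliminaries on linear sections of Grassmannians}\label{section:prelim}

\begin{defn}
A \emph{net} over a ring $R$ is an alternating $n\times n$ matrix of linear forms
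\[
\nu=x\omega_1+y\omega_2+z\omega_3 .
\]
It has \emph{rank $2m$} if $\nu(a)$ has rank $2m$ at every geometric point $a$ of $\P^2_R$. We view the $\omega_i$ as alternating forms on $U=R^n$, and write $Y_\nu\subset\Gr(2,U)$ for the zero scheme of the corresponding three sections of $\cO(1)$.
\end{defn}

In the rest of this section, $k$ is an algebraically closed field of any characteristic, and $m\ge3$.

\begin{lem}\label{lem:smooth}
For a net $\nu$ over $k$, the scheme $Y_\nu$ is smooth of codimension three if and only if $\nu$ has rank $2m$.
\end{lem}

\begin{proof}
Let $\langle w_1,w_2\rangle$ be a point of $Y_\nu$, and $\omega=\nu(a)$. The differential of the equation $\omega$ at this point is $f\mapsto\omega(fw_1,w_2)+\omega(w_1,fw_2)$. It vanishes exactly when $w_1,w_2\in\ker\omega$. So the three differentials are independent if $\nu$ has rank $2m$.

If some $\omega$ has smaller rank, its kernel contains a three-dimensional space. The two-dimensional subspaces of this space form a plane in $\Gr(2,U)$, on which the other two equations have a common zero. The differentials are dependent there.
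\end{proof}

By the Jacobian criterion, a net of rank $2m$ over any ring defines a $Y_m$-scheme. Fix such a net over $k$, and put $Y=Y_\nu$.

\begin{lem}\label{lem:cohomology}
The bundles $\cO$, $W\otimes W^\vee$, $W^\vee$ and $\cO(1)$ on $Y$ have no higher cohomology. Their spaces of sections are $k$, $k$, $U^\vee$ and $\wedge^2U^\vee/\langle\omega_1,\omega_2,\omega_3\rangle$, respectively.
\end{lem}

\begin{proof}
On $\Gr(2,U)$, the bundle $(\Sym^iW^\vee)(-j)$ is acyclic for $i\ge0$ and $1\le j\le2m-1$. Indeed, it is the derived direct image of a line bundle on the flag variety of pairs $U_1\subset U_2$. This flag variety is a $\P^{2m-1}$-bundle over the space of $U_1$, and the line bundle has degree $-j$ on the fibers.

On $\Gr(2,U)$, the bundles $\cO$, $W^\vee$ and $\cO(1)$ have no higher cohomology, and their sections are $k$, $U^\vee$ and $\wedge^2U^\vee$. The Koszul resolution of $\cO_Y$ now gives the assertion for these three bundles. Since $4\le2m-1$, it also shows that $(\Sym^2W^\vee)(-1)$ is acyclic on $Y$. We conclude by the exact sequence
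\[
0\to\cO\to W\otimes W^\vee\to(\Sym^2W^\vee)(-1)\to0.\qedhere
\]
\end{proof}

Let $q\colon T\to Y$ be the $\P^1$-bundle of lines in $W$, and $p\colon T\to\P^{2m}$ the projection to the space of lines in $U$. The fiber of $p$ over $[u]$ is mapped isomorphically by $q$ to a linear space $\Lambda_u\subset Y$. This is the space of lines in $u^\perp/ku$, where
\[
u^\perp=\{v\in U\mid\omega_i(u,v)=0\text{ for }i=1,2,3\}.
\]
Let $\Sigma\subset\P^{2m}$ be the image of the morphism $\P^2\to\P^{2m}$, $a\mapsto\ker\nu(a)$. Outside $\Sigma$, the space $u^\perp$ has codimension three, so $p$ is a $\P^{2m-4}$-bundle there. On $\Sigma$ it has codimension exactly two. Otherwise a pencil in the net would descend to the even-dimensional space $U/ku$, where one of its members would be degenerate. Hence
\begin{equation}\label{eq:small}
\dim p^{-1}(\Sigma)\le2m-1\le\dim Y-2 .
\end{equation}
It follows that $\Pic T$ is freely generated by $p^*\cO(1)$ and $q^*\cO(1)$, and therefore $\Pic Y=\Z\cdot\cO(1)$. By adjunction, $\omega_Y=\cO(2-2m)$.

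\begin{prop}\label{prop:unique}
Let $f\colon Y_\nu\to Y_{\nu'}$ be an isomorphism, where $\nu$ and $\nu'$ are nets of rank $2m$ over $k$. Then $f$ pulls the tautological bundle $W'$ back to a bundle isomorphic to $W$.
\end{prop}

\begin{proof}
We identify the two varieties by $f$, and use primes for the objects attached to $\nu'$. The two bundles $\cO(1)$ agree, since each is the ample generator of $\Pic Y$. Let $H$ be their class. The tangent bundle of $\Gr(2,U)$ is $W^\vee\otimes(U/W)$, so
\[
\operatorname{ch}_2(T_Y)=(m-2)H^2-(2m-3)c_2(W).
\]
Thus $c_2(W)=c_2(W')$ with rational coefficients.

For $[u]\notin\Sigma$, the space $\Lambda_u$ has dimension at least two and is linear in both Grassmannians. Such a linear space in a Grassmannian of planes is of one of two kinds. Either its members contain a common line, or they are all the planes in a three-dimensional space. The second Chern class of the tautological bundle vanishes on the first kind and not on the second. Hence $\Lambda_u$ is of the first kind for $W'$ too, and
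\[
W'|_{\Lambda_u}\simeq\cO\oplus\cO(-1).
\]
By Grauert's theorem, $p_*q^*W'$ is a line bundle $\cO(-e)$ on $\P^{2m}\setminus\Sigma$, and its pullback is a subbundle of $q^*W'$. We obtain a $Y$-morphism $\psi\colon T\setminus p^{-1}(\Sigma)\to T'$ sending fibers of $p$ into fibers of $p'$. By symmetry, there is a similar map $\psi'$ in the other direction.

By \eqref{eq:small}, a general point of $Y$ lies outside $q(p^{-1}(\Sigma))$ and $q'(p'^{-1}(\Sigma'))$. For $t\in T$ over such a point, the inclusion $\Lambda_{p(t)}\subset\Lambda'_{p'\psi(t)}$ is an equality by dimension. Since $\Lambda_u$ determines $[u]$, we get $\psi'\psi(t)=t$. So $\psi$ is an isomorphism on a general fiber of $q$, and $e=1$.

By \eqref{eq:small} again, the inclusion $p^*\cO(-1)\to q^*W'$ extends to an element of
\[
H^0(T,q^*W'\otimes p^*\cO(1))=\Hom(W,W').
\]
This homomorphism is generically invertible. Its determinant is a non-zero constant, so it is an isomorphism.
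\end{proof}

\section{$Y_m$-schemes, nets of alternating forms, and symmetric multilinear forms}\label{section:class}

Let $\cN_m$ be the open subscheme of nets of rank $2m$ in the projective space over $\Z$ of all nets. The group $\PGL_n\times\PGL_3$ acts on $\cN_m$, and the family $Y_\nu$ is equivariant.

\subsection{From $Y_m$-schemes to nets}

\begin{prop}\label{prop:Ynet}
For $m\ge3$, the morphism $[\cN_m/(\PGL_n\times\PGL_3)]\to\cY_m$ is an isomorphism, and $\cY_m$ is open in the stack of Fano schemes.
\end{prop}

\begin{proof}
We first prove full faithfulness, which is a local question on the base. Let $\nu,\nu'$ be nets of rank $2m$ over $R$. The forms $\omega_i$ span a direct summand $N_\nu\subset\wedge^2U^\vee$ of rank three. So an isomorphism from $\nu$ to $\nu'$ in the quotient stack amounts to an element of $\PGL_n(R)$ carrying $N_\nu$ to $N_{\nu'}$.

Let $f\colon Y_\nu\to Y_{\nu'}$ be an $R$-isomorphism. By Proposition \ref{prop:unique} and Lemma \ref{lem:cohomology}, the direct image of $W^\vee\otimes f^*W'$ is a line bundle whose formation commutes with base change. Locally on $\Spec R$, we thus have an isomorphism $W\simeq f^*W'$, unique up to a unit. Taking sections of the duals, we see that $f$ is induced by a unique element of $\PGL_n(R)$. This element carries $N_\nu$ to $N_{\nu'}$, because $N_\nu$ is the kernel of $\wedge^2U^\vee\to H^0(Y_\nu,\cO(1))$.

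Next, let $\pi\colon Y\to B$ be a Fano scheme, and suppose that the fiber over a geometric point $b$ is a $Y_m$-scheme. The stack of vector bundles on the fibers of $\pi$ is algebraic and locally of finite presentation over $B$ \cite{Lie06}. It is smooth over $B$ at the tautological bundle of $Y_b$, because $H^2(Y_b,W\otimes W^\vee)=0$. After replacing $B$ by a smooth neighborhood of $b$, this bundle therefore extends to a bundle $W$ on $Y$.

We now apply Lemma \ref{lem:cohomology} and shrink $B$. The sheaf $U^\vee\coloneqq\pi_*W^\vee$ is then free of rank $n$, and it defines a closed immersion $Y\to\Gr(2,U)$. The map $\wedge^2U^\vee\to\pi_*\det W^\vee$ is surjective with free kernel of rank three. A basis of the kernel gives a net $\nu$ with $Y\subset Y_\nu$. It has rank $2m$ at $b$, hence near $b$. Both schemes are smooth with connected fibers of the same dimension, so $Y=Y_\nu$. This proves openness and local essential surjectivity.
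\end{proof}

\subsection{From nets to multilinear forms}

For a net $\nu$ over $R$, let $\pi_\nu$ be the column vector of its signed Pfaffians of size $2m$. We have $\nu\pi_\nu=0$, and replacing $\nu$ by $\trans{g}\nu g$ replaces $\pi_\nu$ by $\det(g)g^{-1}\pi_\nu$. Let $I\subset S=R[x,y,z]$ be the ideal generated by the entries of $\pi_\nu$, and put $A=S/I$. Consider the complex
\begin{equation}\label{eq:BE}
0\to S(-2m-1)\xrightarrow{\ \pi_\nu\ }S(-m-1)^n\xrightarrow{\ \nu\ }S(-m)^n\xrightarrow{\ \trans{\pi}_\nu\ }S .
\end{equation}
We use the graded form of the Buchsbaum--Eisenbud theorem.

\begin{thm}[\cite{BE77}]\label{thm:BE}
Let $R$ be a field.
\begin{enumerate}
\item If $I$ has height three, then \eqref{eq:BE} is a free resolution of $A$, and $A$ is Gorenstein.
\item Every homogeneous Gorenstein ideal of height three in $S$ is generated by the submaximal Pfaffians of an alternating matrix of odd size, which is the middle map of the minimal graded free resolution of the quotient ring.
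\end{enumerate}
\end{thm}

\begin{construction}\label{construction:form}
Let $\nu$ be a net of rank $2m$ over any ring $R$. By Theorem \ref{thm:BE}, the complex \eqref{eq:BE} is a resolution over every residue field. In each degree it is a bounded complex of finite free modules. So it is a resolution over $R$, and each $A_j$ is locally free.

The fibers of $A$ are Gorenstein with socle in degree $2m-2$. Hence $A_{2m-2}$ is invertible, and the pairings $A_j\times A_{2m-2-j}\to A_{2m-2}$ are perfect. Since $A_{m-1}=S_{m-1}$, the quotient map
\[
\varphi_\nu\colon S_{2m-2}\to A_{2m-2}
\]
is a point of $\cC_m(R)$. This defines a morphism $\cN_m\to\cC_m$, which is $\PGL_n$-invariant and $\PGL_3$-equivariant.
\end{construction}

\begin{prop}\label{prop:netform}
For $m\ge2$, the morphism $\cN_m\to\cC_m$ is a $\PGL_n$-torsor.
\end{prop}

\begin{proof}
Suppose that two nets $\nu,\nu'$ over $R$ define the same point of $\cC_m(R)$. By the perfect pairing in degree $m$, we have
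\[
I_m=\{f\in S_m\mid\varphi_\nu(fS_{m-2})=0\}.
\]
So the entries of $\pi_\nu$ and of $\pi_{\nu'}$ are two bases of one module, and $\pi_{\nu'}=g\pi_\nu$ for a unique $g\in\GL_n(R)$. Put $\nu''=\trans{g}\nu'g$. Then $\nu''\pi_\nu=0$ and $\trans{\pi}_\nu\nu''=0$.

By exactness of \eqref{eq:BE}, we can write $\nu''=\nu c$ with $c\in M_n(R)$. As $\nu c\pi_\nu=0$, exactness also gives $c\pi_\nu=\lambda\pi_\nu$ with $\lambda\in R$. The entries of $\pi_\nu$ are linearly independent, so $c=\lambda$. Thus $\trans{g}\nu'g=\lambda\nu$, and $\lambda$ is a unit. Conversely, such an equation forces $\pi_{\nu'}$ to be a unit multiple of $g\pi_\nu$, so it determines $g$ up to a unit.

Therefore $\PGL_n$ acts freely, and the algebraic space $Q=\cN_m/\PGL_n$ maps to $\cC_m$ by a monomorphism.

We show that this map is surjective. Let $\varphi$ be a form over an algebraically closed field with $\Cat(\varphi)\ne0$. Let $J\subset S$ be the largest homogeneous ideal with $\varphi(J_{2m-2})=0$. Then $S/J$ is Gorenstein with socle in degree $2m-2$, and $J_{m-1}=0$. So the minimal generators of $J$ have degrees $d_i\ge m$. By self-duality of the resolution, their minimal relations have degrees $2m+1-d_i$. These degrees are at least $m+1$, so all $d_i$ equal $m$ and all relations are linear. The number of generators is $\dim S_m-\dim S_{m-2}=n$. Theorem \ref{thm:BE} now gives a net whose Pfaffians generate $J$. They have no common zero on $\P^2$, so the net has rank $2m$.

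The space $Q$ is integral and of finite type over $\Z$, and $\cC_m$ is integral and normal. A surjective monomorphism between them is separated, quasi-finite and birational. It is an isomorphism by Zariski's main theorem.
\end{proof}

Propositions \ref{prop:Ynet} and \ref{prop:netform} prove Theorem \ref{thm:class}. Every $\PGL_3$-torsor over $\Z$ is trivial, so we obtain the following.

\begin{cor}
For $m\ge3$, the isomorphism classes of $Y_m$-schemes over $\Z$ correspond bijectively to the integral forms $\varphi$ with $\Cat(\varphi)=\pm1$, modulo $\GL_3(\Z)$ and sign.
\end{cor}

\subsection{Split $Y_m$-schemes}

\begin{lem}\label{lem:split}
There is an integral form $\varphi$ with $\Cat(\varphi)=\pm1$.
\end{lem}

\begin{proof}
We extend the pattern of the split net of \cite{IKTT25}. Index the rows and columns by $-m,\dots,m$. For $i<j$, let $\nu_{ij}$ be $x$, $y$ or $z$ when $i+j$ is $-1$, $0$ or $1$ respectively, and let it be $0$ otherwise.

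Deleting the index $m$ leaves an anti-triangular matrix with determinant $\pm x^{2m}$. Deleting the index $-m$ leaves one with determinant $\pm z^{2m}$. When $x=z=0$, deleting the index $0$ leaves determinant $\pm y^{2m}$. So $\nu$ has rank $2m$ over $\Z$, and we take $\varphi=\varphi_\nu$.
\end{proof}

\section{Density of $Y_m$-schemes over the integers}\label{section:density}

Let $m\ge3$ and $e=m-1$. Let $V$ be the affine space over $\Z$ of forms $\varphi\colon S_{2e}\to\Z$, with the values on monomials as coordinates. The function $\Cat$ on $V$ is invariant under $\SL_3$.

\subsection{Additive group actions preserving the catalecticant}

Consider the two coordinates
\[
s=\varphi(x^{2e}),\qquad t=\varphi(x^{2e-1}y).
\]
In the matrix defining $\Cat$, the coordinate $s$ occurs only in position $(x^e,x^e)$. The coordinate $t$ occurs only in position $(x^e,x^{e-1}y)$ and its transpose. Therefore
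\[
\Cat=Ms+q_2t^2+q_1t+q_0,
\]
where $M,q_0,q_1,q_2$ are integral polynomials in the remaining coordinates. We fix those coordinates, and let $\tau\in\G_a$ act by
\begin{equation}\label{eq:flow}
t\mapsto t+\tau M,\qquad s\mapsto s-\tau(2q_2t+q_1)-\tau^2q_2M .
\end{equation}
Direct substitution shows that this is an action on $V$, defined over $\Z$, which preserves $\Cat$. Its vector field is
\[
\xi=\frac{\partial\Cat}{\partial s}\,\frac{\partial}{\partial t}-\frac{\partial\Cat}{\partial t}\,\frac{\partial}{\partial s}.
\]

\begin{lem}\label{lem:span}
Let $\varphi\in V(\C)$ with $\Cat(\varphi)\ne0$. The level set of $\Cat$ through $\varphi$ is smooth at $\varphi$, and the $\SL_3(\Z)$-conjugates of $\xi$ span its tangent space there.
\end{lem}

\begin{proof}
The cotangent space of $V_\C$ is $\C[x,y,z]_{2e}$. Let $P$ be the polynomial corresponding to $d\Cat$ at $\varphi$. It is non-zero by Euler's formula, which gives smoothness.

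The vectors $\partial/\partial s$ and $\partial/\partial t$ pair with a polynomial $G$ to give $G(1,0,0)$ and $(\partial_yG)(1,0,0)$. Hence
\[
\langle\xi(\varphi),G\rangle=(P\,\partial_yG-G\,\partial_yP)(1,0,0).
\]
Suppose that $G$ annihilates all the conjugates of $\xi$ at $\varphi$. Then
\[
(P\,\partial_vG-G\,\partial_vP)(u)=0
\]
whenever $u$ and $v$ are the first two columns of a matrix in $\SL_3(\Z)$. Such pairs are Zariski dense in $\C^3\times\C^3$. So $d(G/P)=0$, and $G$ is a scalar multiple of $P$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}}

Let $L=\{\Cat=\pm1\}\subset V_\C$. The projection $L\to\cC_{m,\C}$ is finite and surjective, and $L$ has pure dimension $2m^2-m-1\ge14$.

\begin{proof}[Proof of \textup{(1)}]
Let $L_0$ be an irreducible component of the Zariski closure of $L\cap V(\Z)$. It exists by Lemma \ref{lem:split}. The set $L\cap V(\Z)$ is preserved by every $\SL_3(\Z)$-conjugate of \eqref{eq:flow} with $\tau\in\Z$. Its closure is therefore preserved for all $\tau\in\C$, and so is $L_0$, since $\G_a$ is connected.

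All the conjugates of $\xi$ are thus tangent to $L_0$. Applying Lemma \ref{lem:span} at a smooth point of $L_0$, we see that $L_0$ is a component of $L$. Hence $\cC_m(\Z)$ is Zariski dense in $\cC_{m,\C}$. We conclude by Theorem \ref{thm:class}.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
Let $D\subset L_0$ be the closed set of points with positive-dimensional stabilizer in $\SL_3$. In characteristic zero, a form $\varphi$ defines a curve of degree $2e\ge4$ in the dual plane. Outside a closed set of codimension two, this curve is irreducible with at most one node as singularity. It then has geometric genus at least two, so its stabilizer is finite. Thus $D$ has codimension at least two, and the orbits of \eqref{eq:flow} which meet $D$ lie in a proper closed subset of $L_0$.

On $L_0\setminus D$, the tangent spaces to the $\SL_3$-orbits form an $\SL_3$-invariant subbundle $F$ of rank $8$ of the tangent bundle. By Lemma \ref{lem:span}, the field $\xi$ is not a section of $F$. By density, we can choose an integral $\varphi\in L_0$ such that $\xi(\varphi)\notin F$ and the $\G_a$-orbit of $\varphi$ misses $D$. This orbit gives a morphism
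\[
\ell\colon\A^1_\Z\to\cC_m .
\]

The locus in $\A^1_\Z$ where the stabilizer of $\ell$ in $\PGL_3$ has positive dimension is closed and misses the generic fiber. So it lies over the prime divisors of some integer $N$.

The field $\xi$ belongs to $F$ at only finitely many points of the $\G_a$-orbit of $\varphi$. Since $\SL_3$-orbits are locally closed, each of them contains only finitely many points of this orbit. A $\PGL_3$-orbit in $\cC_{m,\C}$ lifts to finitely many $\SL_3$-orbits in $L$. Hence the points $\ell(\tau)$ with $\tau\in\Z$ lie in infinitely many $\PGL_3(\C)$-orbits. Theorem \ref{thm:class} turns them into the required $Y_m$-schemes.
\end{proof}

\section{Fano schemes attached to closed subschemes}\label{section:univ}

We change notation. Let $\cH$ be the Hilbert scheme of the introduction, and put $V=H^0(\P^r_\Z,\cO(1))$, of rank $a=r+1$. For $Z\in\cH(B)$, let $\cI_Z$ be its ideal sheaf, and let $I_j$ be the direct image of $\cI_Z(j)$ on $B$.

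There is an integer $d$ such that $\cI_Z$ is $d$-regular for every $Z\in\cH(k)$ and every field $k$ \cite[Lecture 14]{Mum66}. Then $I_d$ and $I_{d+1}$ are locally free and commute with base change, and $V\otimes I_d\to I_{d+1}$ is surjective. Let $b$ and $c$ be the ranks of $I_d$ and $I_{d+1}$. We take $d$ so large that
\[
a+2\le b<c .
\]

\subsection{The construction}

\begin{construction}
The scheme $\P(I_d^\vee)$ parametrizes lines in $I_d$. On it, multiplication of polynomials gives a map $V\otimes\cO(-1)\to I_{d+1}\otimes\cO$. This map is injective at every geometric point, because a polynomial ring over a field is a domain. So we have an exact sequence of vector bundles
\begin{equation}\label{eq:steiner}
0\to V\otimes\cO(-1)\to I_{d+1}\otimes\cO\to\cE\to0 .
\end{equation}
We define
\[
X_Z\coloneqq\P(\cE)\subset\P(I_d^\vee)\times_B\P(I_{d+1}).
\]
It is smooth and projective over $B$. It is the complete intersection of the $a$ divisors of bidegree $(1,1)$ given by $V\subset\Hom(I_d,I_{d+1})$.

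The construction is $\GL(V)$-equivariant, and scalars act trivially on $X_Z$. Hence it descends to $[\cH/\PGL_{r+1}]$.
\end{construction}

Let $H_1$ and $H_2$ be the hyperplane classes of the two factors.

\begin{lem}\label{lem:X}
\begin{enumerate}
\item On a geometric fiber of $X_Z$, the classes $H_1,H_2$ form a basis of the Picard group and span the nef cone. Moreover $H^1(\cO)=0$ and
\[
-K=(b-a)H_1+(c-a)H_2 .
\]
In particular, $X_Z$ is a Fano scheme.
\item The direct images of $\cO(H_1)$, $\cO(H_2)$ and $\cO(H_1+H_2)$ on $B$ are $I_d^\vee$, $I_{d+1}$ and $(I_d^\vee\otimes I_{d+1})/V$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
A fiber is a projective bundle over a projective space, which gives the Picard group and the vanishing. Adjunction gives $-K$. The fibers of the two projections are linear spaces of dimension at least $c-a-1$ and $b-a-1$, and both numbers are positive. So each $H_i$ is nef and not ample. This proves (1). Assertion (2) follows by pushing forward \eqref{eq:steiner} and its twist by $\cO(1)$.
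\end{proof}

\subsection{Recovering the subscheme}

\begin{lem}\label{lem:ideal}
Let $Z\in\cH(B)$, and put $E=\ker(V\otimes I_d\to I_{d+1})$.
\begin{enumerate}
\item The sequence $E\otimes\cO(-1)\to I_d\otimes\cO\to\cI_Z(d)\to0$ on $\P^r_B$ is exact.
\item Every homomorphism $\cI_Z\to\cO_{\P^r_B}$ is multiplication by a unique element of $\Gamma(B,\cO_B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The second map is surjective by regularity. Let $\mathcal K$ be its kernel. Both $\mathcal K$ and $E$ commute with base change, so by Nakayama's lemma we may work over a field. We have $H^1(\mathcal K)=0$, because $I_d=H^0(\cI_Z(d))$. For $i\ge2$, the group $H^i(\mathcal K(1-i))$ lies between $H^{i-1}(\cI_Z(d+1-i))=0$ and $I_d\otimes H^i(\cO(1-i))=0$. Thus $\mathcal K$ is $1$-regular, and $\mathcal K(1)$ is generated by $H^0(\mathcal K(1))=E$.

(2) Let $j$ be the inclusion of the complement of $Z$. Since $Z$ has codimension at least two in every fiber of the smooth morphism $\P^r_B\to B$, we have $j_*\cO=\cO$ \cite[19.9.8]{EGA}. On the complement, the homomorphism is multiplication by a function. This function extends uniquely to $\P^r_B$, so it comes from $B$. Two homomorphisms to $\cO=j_*\cO$ which agree on the complement are equal.
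\end{proof}

\begin{thm}\label{thm:faithful}
The morphism $Z\mapsto X_Z$ from $[\cH/\PGL_{r+1}]$ to the stack of Fano schemes is fully faithful.
\end{thm}

\begin{proof}
The question is local on the base. So let $Z,Z'\in\cH(B)$, and let $\psi\colon X_Z\to X_{Z'}$ be a $B$-isomorphism. We must show that $\psi$ comes from a unique element of $\PGL_{r+1}(B)$ carrying $Z$ to $Z'$.

On each geometric fiber, $\psi$ preserves the nef cone and the canonical class. Since $b\ne c$, Lemma \ref{lem:X} shows that it preserves each of $H_1$ and $H_2$. As $H^1(\cO)=0$ on the fibers, we have $\psi^*\cO(H_i)\simeq\cO(H_i)$ after shrinking $B$. Hence $\psi$ is induced by isomorphisms
\[
\beta\colon I_d\to I'_d,\qquad\gamma\colon I_{d+1}\to I'_{d+1},
\]
each unique up to a unit.

These isomorphisms identify the equations of bidegree $(1,1)$ of $X_Z$ and $X_{Z'}$. By Lemma \ref{lem:X} (2), there is a unique automorphism $\alpha$ of $V\otimes\cO_B$ with
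\[
\gamma(vf)=\alpha(v)\beta(f)\qquad(v\in V,\ f\in I_d).
\]
The class of $\alpha$ in $\PGL_{r+1}(B)$ depends only on $\psi$. If $\psi$ comes from a projective transformation, then this class recovers that transformation. This proves uniqueness.

For existence, we move $Z'$ by a projective transformation and assume that $\alpha$ is the identity. Then $1\otimes\beta$ maps $E$ onto $E'$. By Lemma \ref{lem:ideal} (1), the map $\beta$ is induced by an isomorphism $\cI_Z\to\cI_{Z'}$. By Lemma \ref{lem:ideal} (2), applied to this isomorphism and to its inverse, it is multiplication by a unit $\lambda$ on $B$. Thus $Z=Z'$ and $\beta=\lambda$. Since $VI_d=I_{d+1}$, we also have $\gamma=\lambda$. So $\psi$ is the identity.
\end{proof}

\section{Arithmetic applications}\label{section:arithmetic}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
The Hilbert scheme $\cH$ is projective over $\Z$, so $Z\in\cH(K)$ extends to $\mathcal Z\in\cH(\cO_K)$. The special fibers of $\mathcal Z$ may be arbitrarily singular, but $X_{\mathcal Z}$ is a Fano scheme over $\cO_K$ by Lemma \ref{lem:X}. The assertion on isomorphisms is Theorem \ref{thm:faithful} with $B=\Spec K$.
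\end{proof}

\begin{cor}\label{cor:examples}
Let $K$ be a number field. Each of the following groupoids embeds fully faithfully in the groupoid of Fano varieties over $K$ which belong to one deformation family and extend to Fano schemes over $\cO_K$:
\begin{enumerate}
\item smooth projective geometrically connected curves of a fixed genus $g\ge2$;
\item finite \'etale $K$-schemes of a fixed degree $h\ge4$;
\item smooth conics.
\end{enumerate}
Moreover, there is a Fano variety $X$ over $\Q$ with $\Aut_{X/\Q}\simeq\PGL_2$ such that every form of $X$ over every number field has everywhere good reduction.
\end{cor}

\begin{proof}
By Corollary \ref{cor:univ}, it is enough to give functorial projective embeddings of codimension at least two, with a fixed Hilbert polynomial, under which isomorphisms correspond bijectively to projective equivalences.

In (1), we use the tricanonical embedding in $\P^{5g-6}$. In (2), we embed $\Spec A$ in $\P(A_0)\simeq\P^{h-2}$, where $A_0\subset A$ is the subspace of trace zero. Over $\overline K$ the image is a projective frame, and each permutation of it comes from exactly one projective transformation. In (3), we use the embedding in $\P^4$ by twice the anti-canonical system.

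Finally, let $X$ be the Fano variety attached to $\P^1_\Q$ in (3). Theorem \ref{thm:faithful} gives $\Aut_{X/\Q}\simeq\PGL_2$. So the forms of $X$ over $K$ are its twists by $\PGL_2$-torsors. These are the Fano varieties attached to the conics over $K$, and they extend over $\cO_K$.
\end{proof}

\begin{rem}
Quintic del Pezzo threefolds over $K$ are also the twists of one variety with automorphism group $\PGL_2$. All of them have good reduction at the places above $2$, but at any other finite place only the locally split ones do \cite{IKTT25}. For the variety $X$ above, every finite place behaves as the places above $2$ do.
\end{rem}

\begin{thebibliography}{AFKKZ13}

\bibitem[Abr89]{Abr89} V.~A.~Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1135--1182.

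\bibitem[ACK07]{ACK07} L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem[AFKKZ13]{AFKKZ13} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch and M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[BMP26]{BMP26} F.~Bernasconi, G.~Martin and Zs.~Patakfalvi, \emph{On surfaces with smooth projective models over $\Z$}, arXiv:2601.13277 (2026).

\bibitem[BE77]{BE77} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[DK93]{DK93} I.~Dolgachev and M.~Kapranov, \emph{Arrangements of hyperplanes and vector bundles on $\P^n$}, Duke Math. J. \textbf{71} (1993), 633--664.

\bibitem[EK14]{EK14} S.~El Khoury and A.~R.~Kustin, \emph{Artinian Gorenstein algebras with linear resolutions}, J. Algebra \textbf{420} (2014), 402--474.

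\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fon93]{Fon93} J.-M.~Fontaine, \emph{Sch\'emas propres et lisses sur $\Z$}, in Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency (1993), 43--56.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[IKTT24]{IKTT24} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Arithmetic finiteness of Mukai varieties of genus 7}, arXiv:2409.20046 (2024).

\bibitem[IKTT25]{IKTT25} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Quintic del Pezzo threefolds in positive and mixed characteristic}, arXiv preprint (2025).

\bibitem[IKTT26]{IKTT26} T.~Ito, A.~Kanemitsu, T.~Takamatsu and Y.~Tanaka, \emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed characteristic}, arXiv:2601.10106 (2026).

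\bibitem[JL18]{JL18} A.~Javanpeykar and D.~Loughran, \emph{Good reduction of Fano threefolds and sextic surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 509--535.

\bibitem[Lie06]{Lie06} M.~Lieblich, \emph{Remarks on the stack of coherent algebras}, Int. Math. Res. Not. (2006), Art. ID 75273.

\bibitem[Maz86]{Maz86} B.~Mazur, \emph{Arithmetic on curves}, Bull. Amer. Math. Soc. \textbf{14} (1986), 207--259.

\bibitem[Muk92]{Muk92} S.~Mukai, \emph{Fano 3-folds}, in Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 255--263.

\bibitem[Mum66]{Mum66} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math. Stud. \textbf{59}, Princeton Univ. Press (1966).

\bibitem[PV99]{PV99} J.~Piontkowski and A.~Van de Ven, \emph{The automorphism group of linear sections of the Grassmannians $\G(1,N)$}, Doc. Math. \textbf{4} (1999), 623--664.

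\bibitem[RS00]{RS00} K.~Ranestad and F.-O.~Schreyer, \emph{Varieties of sums of powers}, J. Reine Angew. Math. \textbf{525} (2000), 147--181.

\end{thebibliography}

\end{document}
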